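\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dist}{\mathrm{Distortion}}

\begin{document}

\title{A Short Analysis of Sequential Deliberation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sequential deliberation, random pairs of agents take turns revising a common
proposal by Nash bargaining. Fain, Goel, Munagala and Sakshuwong proved that on a
median graph, the expected social cost after $T$ rounds is within a factor
$1.208+6/2^T$ of the optimum. Their proof first analyzes the stationary
distribution of a Markov chain, and then controls the rate of convergence by a
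coupling and a numerical maximization. We replace both stages by one union bound
and the AM--GM inequality. The resulting factor is slightly better:
$\frac{1+\sqrt2}{2}+4/2^T$, from any starting alternative. We also prove
everything we need about bargaining and about median graphs.
\end{abstract}

\section{Introduction}

Imagine a town that must settle on a plan for a new park. A plan answers hundreds
of interlocking questions, so nobody can list all the plans, let alone rank them.
The town could instead hand a draft to two randomly chosen residents, let them
make whatever changes they both accept, and pass the result on to another pair.
Fain, Goel, Munagala and Sakshuwong~\cite{FGMS} introduced this protocol under the
name \emph{sequential deliberation}. Their main theorem says that if the plans
form a median graph, then a handful of rounds brings the expected social cost
within about $21\%$ of the optimum, however large the town is.

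We give a simpler proof of that theorem. In a median graph a plan is a list of
yes/no answers. On any one question, the final draft disagrees with a resident
only if the last pair to agree on that question took the other side, or if no pair
ever agreed on it. Adding up the probabilities of these events gives the constant
and the convergence rate at once.

\paragraph{Summary of Contributions.}
\begin{itemize}
\item We prove the main theorem of~\cite{FGMS}, including its convergence rate, by
a direct count that uses no Markov chain theory, calculus or numerical
optimization.
\item We obtain a slightly smaller error term, and determine for which indices $t$
the theorem holds in the notation in which it was printed.
\end{itemize}

\subsection{Background: Sequential Pairwise Deliberation}

Let $\S$ be a set of alternatives and $\N$ a set of $n$ agents. When agents $u$
and $v$ bargain, and failure to agree would leave the alternative $a$ in place, we
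write $\B(u,v,a)$ for their decision. Figure~\ref{fig:protocol} gives the protocol
of~\cite{FGMS}. There $a^1$ is the favorite alternative of an arbitrary agent; we
allow any alternative.

\begin{figure}[htbp]
\centering
\fbox{\parbox{0.92\linewidth}{
Fix an initial alternative $a^1\in\S$. For $t=1,\dots,T$:
\begin{enumerate}
\item Sample agents $u^t$ and $v^t$ uniformly from $\N$, independently of each
other and of all earlier samples.
\item Record the outcome $o^t=\B(u^t,v^t,a^t)$, and pass it on as $a^{t+1}=o^t$.
\end{enumerate}}}
\caption{$T$ rounds of sequential deliberation.}
\label{fig:protocol}
\end{figure}

\subsection{Analytical Model}

\paragraph{Median Graphs.} The alternatives are the vertices of a finite, connected,
unweighted graph with shortest path distance $d$. A vertex $m$ is \emph{between}
$x$ and $y$ if $d(x,m)+d(m,y)=d(x,y)$. We assume a \emph{median graph}: for any
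three vertices, exactly one vertex, their \emph{median}, is between each two of
them. Trees, grids and hypercubes are examples. Agent $u$ has a \emph{bliss point}
$p_u\in\S$ and pays $d(p_u,o)$ for the outcome $o$.

\paragraph{Nash Bargaining.} The \emph{gain} of $u$ in moving from $a$ to $o$ is
$d(p_u,a)-d(p_u,o)$. Among the alternatives that give both $u$ and $v$ a
nonnegative gain, $\B(u,v,a)$ maximizes the product of their gains~\cite{Nash}. As
in~\cite{FGMS}, ties go to the maximizer nearest to $a$.

\paragraph{Social Cost and Distortion.} Write $SC(o)=\sum_{u\in\N}d(p_u,o)$, and
let $a^*$ minimize $SC$ over $\S$. When $SC(a^*)>0$, we set
$\Dist(o)=SC(o)/SC(a^*)$. Throughout,
\[
\rho=\frac{1+\sqrt2}{2}=1.2071\ldots<1.208 .
\]

\subsection{Our Results}

\paragraph{Bounding Distortion.} Theorem~\ref{thm:main} shows that
$\E[\Dist(o^T)]\le\rho+4/2^T$ for all $T\ge1$, and that $3$ can replace $4$ once
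$T\ge2$. In particular, eight rounds bring the expected Distortion below $1.22$.

\paragraph{Counting Rounds.} Theorem~1 of~\cite{FGMS} is printed as
$\E[\Dist(a^t)]\le1.208+6/2^t$, while its proof concerns the outcome after $t$
completed rounds, which is $o^t=a^{t+1}$. We cover both readings.
Theorem~\ref{thm:main} gives the bound for $o^t$ for every $t\ge1$.
Corollary~\ref{cor:printed} gives it for $a^t$ for every $t\ge3$, and for every
$t\ge1$ if the initial agent is chosen at random. In the two remaining cases,
$a^1$ and $a^2$ with an arbitrary initial agent, the printed inequality is false
(Section~\ref{sec:lower}).

\paragraph{What Becomes Simpler.} Like~\cite{FGMS}, we identify bargaining with
the median and then work one hypercube coordinate at a time. From that point, the
original proof
\begin{enumerate}
\item transfers the instance to the full hypercube and finds the optimum there;
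\item solves for the stationary distribution of each coordinate, computes its
cost, and maximizes a rational function;
\item couples two copies of the chain, and converts total variation distance into
a multiplicative error; and
\item numerically maximizes a ratio of logarithms to get a rate that is uniform
over the coordinates.
\end{enumerate}
We replace these four steps by inequality~\eqref{eq:key} and a one-line estimate
of each of its two terms. Two choices make this possible. First, we bound the
probability that the outcome disagrees with a fresh random agent, so we never need
the distribution of the outcome or the location of the optimum. Second, we compare
the error term directly with the cost of the benchmark, so we never need a distance
to stationarity.

\subsection{Related Work}

The closest work is~\cite{FGMS} itself. The statements of
Lemmas~\ref{lem:median} and~\ref{lem:majority} are theirs, as is the idea of
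working coordinate by coordinate. They also observe, in their proof of Pareto
efficiency (Theorem~3 there), that each coordinate is fixed by the last pair to
agree on it, and the event that no pair agrees is the failure event of their
coupling. Our contribution is to derive the whole Distortion bound directly from
this observation. Reading a random process backwards until its starting point no
longer matters is familiar from the coupling from the past of Propp and
Wilson~\cite{PW}.

The later treatments that we know of go through the stationary distribution.
Dharan, Guru and Sun~\cite{DGS} review the original proof and simulate other
bargaining rules. Tu and Goel~\cite{TG} study a variant on the line in which agents
are drawn toward the current proposal. They rederive the stationary bound for the
line in the exact form $(1+\sqrt2)/2$, show that it is tight, and treat convergence
separately by a coupling in Wasserstein distance.

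Deliberation in small groups on median graphs was studied earlier by Goel and
Lee~\cite{GL}. The hypercube embedding of median graphs is
classical~\cite{Mulder,Knuth}, and~\cite{FGMS} cites it without proof.
Appendix~\ref{app:embed} gives a standard proof, based on the cuts of
Djokovi\'c~\cite{Djokovic}; we claim no novelty for it.

\section{Median Graphs and Nash Bargaining}

We begin by describing a single round.

\begin{lemma}\label{lem:median}
$\B(u,v,a)$ is the median of $p_u$, $p_v$ and $a$.
\end{lemma}

\begin{proof}
Let $m$ be the median and $\gamma=d(a,m)$. Moving to $m$ gives each agent the gain
$\gamma$. If $o$ gives gains $x,y\ge0$, then by the triangle inequality
\[
x+y\;\le\; d(p_u,a)+d(p_v,a)-d(p_u,p_v)\;=\;2\gamma .
\]
Thus $xy\le\gamma^2$, and the maximizers are exactly the alternatives with
$x=y=\gamma$. Any maximizer $o$ is therefore between $p_u$ and $p_v$, and has
$d(a,o)\ge x=\gamma$. If $d(a,o)=\gamma$, then $o$ is also between $a$ and each
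bliss point, so $o=m$.
\end{proof}

\paragraph{Hypercube Embeddings.} We use the following textbook fact, proved in
Appendix~\ref{app:embed}.

\begin{fact}[\cite{Mulder,Knuth}]\label{fact:embed}
The vertices of a median graph can be labeled by binary vectors so that $d(x,y)$
is the number of coordinates in which the labels of $x$ and $y$ differ.
\end{fact}

Fix such a labeling. By the bits of an agent we mean those of her bliss point.

\begin{lemma}\label{lem:majority}
In a coordinate where $u$ and $v$ have the same bit, $\B(u,v,a)$ has that bit. In
every other coordinate, it has the bit of $a$.
\end{lemma}

\begin{proof}
A vertex between $x$ and $y$ makes the triangle inequality tight in every
coordinate, so it agrees with $x$ and $y$ wherever they agree with each other. By
Lemma~\ref{lem:median}, $\B(u,v,a)$ is between each two of $p_u,p_v,a$. In the
first case use the pair $p_u,p_v$. In the second, pair $a$ with the bliss point
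that shares its bit.
\end{proof}

\section{The Efficiency of Sequential Deliberation}

\subsection{Upper Bounding Distortion}

We compare the outcome with an arbitrary alternative $z$. Taking $z=a^*$ bounds
the Distortion.

\begin{theorem}\label{thm:main}
On a median graph, for all $a^1,z\in\S$ and all $T\ge1$,
\[
\E[SC(o^T)]\;\le\;\Big(\rho+\frac{4}{2^T}\Big)\,SC(z).
\]
For $T\ge2$, the same holds with $3$ in place of $4$.
\end{theorem}

\begin{proof}
Let $w$ be a uniformly random agent, independent of the protocol. Fix a
coordinate. Let $f$ be the fraction of agents who disagree with $z$ in it, let
$g=1-f$, and let $P$ be the probability that $w$ disagrees with $o^T$ in it. Summed
over all coordinates, $f$ gives $SC(z)/n$ and $P$ gives $\E[SC(o^T)]/n$. So it
suffices to prove $P\le(\rho+4/2^T)f$.

Call a round \emph{split} if its two agents have different bits, which happens
with probability $2fg\le\frac12$. By Lemma~\ref{lem:majority}, a split round
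preserves the current bit, and any other round overwrites it with the pair's
common bit. Hence $w$ disagrees with $o^T$ only if
\begin{itemize}
\item[(a)] for some $0\le j<T$, both agents of round $T-j$ disagree with $w$, and
the $j$ later rounds are split; or
\item[(b)] all $T$ rounds are split.
\end{itemize}
Both agents of a given round disagree with $w$ with probability $f^2g+g^2f=fg$,
independently of the other rounds. Therefore
\begin{equation}\label{eq:key}
P\;\le\;\sum_{j=0}^{T-1}fg\,(2fg)^j+(2fg)^T\;\le\;\frac{fg}{1-2fg}+(2fg)^T .
\end{equation}
The first term on the right is at most $\rho f$, because AM--GM gives
\[
1-2fg\;=\;(1+2g^2)-2g\;\ge\;(2\sqrt2-2)\,g\;=\;g/\rho .
\]
The second is at most $2f\cdot(1/2)^{T-1}=4f/2^T$. This proves the bound.

For $T\ge2$, AM--GM applied to $2f,g,g$ gives $2fg^2\le(2/3)^3<3/8$, so the second
term is $2f\cdot2fg^2\cdot(2fg)^{T-2}\le3f/2^T$.
\end{proof}

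In the notation of~\cite{FGMS}, this reads as follows.

\begin{corollary}\label{cor:printed}
On a median graph, $\E[\Dist(a^t)]\le1.208+6/2^t$ for every $t\ge3$. If $a^1$ is
the bliss point of a uniformly random agent, drawn independently of the pairs,
then the bound holds for every $t\ge1$.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main} with $T=t-1\ge2$. For the
second, repeat its proof for $a^t$, with $T=t-1\ge0$. In case~(b), $w$ must now
also disagree with $a^1$, an independent event of probability $2fg$. The last term
of~\eqref{eq:key} becomes $(2fg)^t\le4f/2^t$.
\end{proof}

\subsection{Lower Bounds on Distortion}\label{sec:lower}

The same count shows that neither the constant $\rho$ nor the restriction $t\ge3$
can be improved. Let the graph be a single edge, with a fraction $f\in(0,\frac12]$
of the agents at the endpoint $a^1$ and the remaining fraction $g$ at the other
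endpoint, which is optimal. The events in (a) and (b) are disjoint. Each event
in~(a) forces $w$ to disagree with the outcome, and given~(b) she disagrees with
probability $g$. Dividing by the optimal average cost $f$, we get for all $T\ge0$
\[
\E[\Dist(a^{T+1})]\;=\;g\sum_{j=0}^{T-1}(2fg)^j+\frac gf\,(2fg)^T .
\]
As $T\to\infty$ this tends to $g/(1-2fg)$, which approaches $\rho$ as $g$
approaches $1/\sqrt2$. This is the tight example of~\cite{TG}. For $f=1/20$, the
formula gives
\[
\Dist(a^1)=19>1.208+\tfrac62
\qquad\text{and}\qquad
\E[\Dist(a^2)]=2.755>1.208+\tfrac64 .
\]
So with an arbitrary initial agent, the bound for $a^t$ fails at $t=1$ and $t=2$.

\section{Open Questions}

Our argument depends on each round either preserving a coordinate or overwriting
it. This is no longer true when agents are drawn toward the current proposal, as
in~\cite{TG}, or when a budget ties the coordinates together, as
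in~\cite[Appendix~B]{FGMS} and~\cite{GSSG}. Is there an equally direct bound for
finitely many rounds in those models? It would also be interesting to have a proof
of Theorem~\ref{thm:main} that uses distances alone, since it might indicate which
other metric spaces make deliberation efficient.

\appendix
\section{Proof of the Hypercube Embedding}\label{app:embed}

We prove Fact~\ref{fact:embed} from the definition of a median graph. For an edge
$xy$, let
\[
W(x,y)=\{z\in\S : d(z,y)=d(z,x)+1\}.
\]
The median of $x,y,z$ is $x$ or $y$, so $W(x,y)$ and $W(y,x)$ partition $\S$. In
particular there are no triangles. Call this partition the \emph{cut} of $xy$.

\paragraph{Step 1.} \emph{If $u,v,v',u'$ is a $4$-cycle, then $W(u,v)=W(u',v')$.}
Suppose that $z$ lies in both $W(u,v)$ and $W(v',u')$. Then
\[
d(z,u)+1=d(z,v)\le d(z,v')+1=d(z,u')\le d(z,u)+1 .
\]
Equality holds throughout, so both $u$ and $v'$ are medians of $z,v,u'$, a
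contradiction. Hence $W(u,v)\subseteq W(u',v')$, and the reverse inclusion is
symmetric.

\paragraph{Step 2.} \emph{If $uv$ is an edge with $u\in W(x,y)$ and $v\in W(y,x)$,
then $W(u,v)=W(x,y)$.} We use induction on $r=d(u,x)$. Since
\[
r+1=d(u,y)\le d(v,y)+1=d(v,x)\le r+1,
\]
we have $d(v,y)=r$. If $r=0$, the two edges coincide. Otherwise, let $u'$ be a
neighbor of $u$ with $d(u',x)=r-1$. Then $d(u',y)\ge d(u,y)-1=r$, so
$u'\in W(x,y)$ and $d(u',y)=r$. The vertices $u'$ and $v$ are thus at distance $2$
from each other and at distance $r$ from $y$. So the median $v'$ of $u',v,y$ is
adjacent to both, and $d(v',y)=r-1$. In particular $v'\ne u$. Also
$d(v',x)\ge d(v,x)-1=r$, so $v'\in W(y,x)$. Step~1 and the induction hypothesis now
give $W(u,v)=W(u',v')=W(x,y)$.

\paragraph{Step 3.} Give each vertex one bit for each distinct cut, recording its
side. Take a shortest path $z_0,\dots,z_\ell$. The cut of $z_{i-1}z_i$ has
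$z_0,\dots,z_{i-1}$ on one side and $z_i,\dots,z_\ell$ on the other. These $\ell$
cuts are therefore distinct, and each separates $z_0$ from $z_\ell$. Conversely, a
cut separating $z_0$ from $z_\ell$ is crossed by some edge of the path, and by
Step~2 it is the cut of that edge. So the labels of $z_0$ and $z_\ell$ differ in
exactly $\ell=d(z_0,z_\ell)$ coordinates. \qed

\end{document}
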